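# A short proof of the asymptotics of truncated Riesz energy on rectifiable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borodachov, Hardin and Saff proved that truncating a weighted Riesz $s$-energy, $s>d$, at any distance much larger than $N^{-1/d}$ changes neither the leading term of the minimal energy on a rectifiable set nor the limiting distribution of minimizers. We give a short proof of their theorem in its general form, for weights varying with $N$. No earlier result on Riesz energy is used, so the unweighted and weighted "poppy-seed bagel" theorems for $s>d$ follow as special cases. Beyond basic measure theory, we use only that a rectifiable set is covered, up to a null set, by countably many $C^1$ submanifolds.

## 1. The theorem

Fix integers $1\le d\le p$ and a real $s>d$, and put $\alpha=d/s$. Hausdorff measure $\mathcal H_d$ is normalized to agree with Lebesgue measure $|\cdot|$ on $\mathbb R^d$. We write $\mathcal L_p$ for Lebesgue measure on $\mathbb R^p$, $\beta_k$ for the volume of the unit ball of $\mathbb R^k$ (with $\beta_0=1$), and $S(r)$ for the open $r$-neighborhood of a set $S$. A set is *$r$-separated* if its distinct points are at distance at least $r$. Sums over pairs are over ordered pairs.

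The hypotheses are those of [3].

**(A)** The set $A\subset\mathbb R^p$ is infinite, compact and $(\mathcal H_d,d)$-rectifiable. The last condition means that $\mathcal H_d(A)<\infty$ and that $\mathcal H_d$-almost all of $A$ is covered by countably many Lipschitz images of bounded subsets of $\mathbb R^d$. Moreover, the Minkowski content of $A$ equals its measure:
$$\lim_{r\to0^+}\frac{\mathcal L_p(A(r))}{\beta_{p-d}\,r^{p-d}}=\mathcal H_d(A).$$

**(W)** The function $w:A\times A\to[0,\infty]$ is a *CPD-weight*. That is, $w$ is continuous at $(x,x)$ for $\mathcal H_d$-almost every $x\in A$, it is at least some constant $b>0$ on a neighborhood of the diagonal, and it is bounded on every closed set disjoint from the diagonal.

**(V)** The functions $v_N$, defined off the diagonal of $A\times A$, satisfy $0\le v_N\le Mw$ for a constant $M$. For every fixed $R>0$, we have $v_N/w\to1$ uniformly on $\{0<|x-y|\le RN^{-1/d}\}$ as $N\to\infty$.

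For finite $X\subset A$ put
$$E_N(X)=\sum_{\substack{x,y\in X\\ x\ne y}}\frac{v_N(x,y)}{|x-y|^s},\qquad \mathcal E_N=\inf\{E_N(X):X\subset A,\ \#X=N\}.$$
Let $\nu$ be the finite measure $w(x,x)^{-\alpha}\,d\mathcal H_d(x)$ on $A$, where $\infty^{-\alpha}=0$.

**Theorem 1.** *There is a constant $C_{s,d}\in(0,\infty)$, depending only on $s$ and $d$, such that under* (A), (W) *and* (V),
$$\lim_{N\to\infty}\frac{\mathcal E_N}{N^{1+s/d}}=\frac{C_{s,d}}{\nu(A)^{s/d}},$$
*the limit being $+\infty$ if $\nu(A)=0$. If $\nu(A)>0$ and $\omega_N\subset A$ are $N$-point sets with $E_N(\omega_N)/\mathcal E_N\to1$, then*
$$\frac1N\sum_{x\in\omega_N}\delta_x\ \stackrel{*}{\longrightarrow}\ \frac{\nu}{\nu(A)}.$$

This is [3, Theorem 2.3], together with the degenerate case $\nu(A)=0$. It contains the truncation theorem [3, Theorem 2.2], in which
$$v_N(x,y)=\Phi(|x-y|/r_N)\,w(x,y),$$
with $\Phi\ge0$ bounded, $\Phi(0^+)=1$ and $r_NN^{1/d}\to\infty$. Indeed, (V) holds because $|x-y|/r_N\to0$ uniformly for $|x-y|\le RN^{-1/d}$. The case $v_N=w$ is [3, Theorem 2.1]. The case $A=[0,1]^d$, $v_N=w=1$ shows that $C_{s,d}$ is the usual constant.

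## 2. Earlier proofs and what is new

**Earlier work.** Hardin and Saff [9] proved the unweighted theorem for rectifiable manifolds. Borodachov, Hardin and Saff extended it to rectifiable sets and fixed weights in [2], and to varying weights in [3]. See also their monograph [4].

The proof in [3] takes the main results of [9] and [2] as input. A five-step argument then extracts from a near-minimizer a large subconfiguration whose long-range energy is negligible. Separate arguments treat unbounded weights, the limiting distribution, and the passage from cutoffs to general $v_N$.

Hardin, Saff and Vlasiuk [10, 11] later gave a general scheme for short-range energies, including nearest-neighbor truncations. It starts with asymptotics on cubes, and reaches compact and then rectifiable sets through a short-range property and a stability lemma.

**What is new.** The contribution of this paper is the proof. We leave the number of points free, give each point a reward, and maximize reward minus energy. A single limit formula for this maximum, Proposition 2, yields all of Theorem 1. The simplifications are these.

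1. The constant is defined by an infimum over *all* compact subsets of $\mathbb R^d$. No limit theorem for cubes is needed, and no extension from cubes to other sets.
2. In the hard direction, the lower bound for the truncated energy, long-range interactions are never estimated. We slide a window of diameter comparable to $N^{-1/d}$ over the configuration. Inside the window the truncation has no effect in the limit.
3. Separation costs nothing, because deleting one point of a close pair improves the objective.
4. General $v_N$ and unbounded $w$ are treated at once. The limiting distribution follows by differentiating the limit formula.

**Credit for the ingredients.** Freeing the number of points is the grand-canonical method of statistical mechanics. For Riesz gases in Euclidean domains, including the Legendre relation behind (3) below, see Ruelle [15] and Lewin [14, Section II]. The window argument is of the kind that gives the "infimum rule" in entropy theory [6]. Cohn and Salmon [5] use subadditive set functions and averaging over translations for packing problems. The volume count in Section 5.3 is adapted from [3, Section 5, Step 2]. Obtaining equidistribution by differentiating a limiting functional is a standard device, used for Fekete points in [1].

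## 3. The constant

For finite $Y\subset\mathbb R^d$, possibly empty, and compact $F\subset\mathbb R^d$, define
$$G(Y)=\#Y-\sum_{\substack{y,y'\in Y\\ y\ne y'}}|y-y'|^{-s},\qquad P(F)=\sup_{Y\subset F}G(Y),\qquad c=\inf_{|F|>0}\frac{P(F)}{|F|}.\tag{1}$$
Thus $P(F)\ge c|F|$ for every compact $F$.

If two points of $Y$ are at distance less than $1$, deleting one of them increases $G$. So the supremum may be restricted to $1$-separated sets, and $c<\infty$.

A $1$-separated set $Y\subset\mathbb R^d$ has at most $(3\rho)^d$ points in a ball of radius $\rho\ge1$. Summing over dyadic shells gives, with $C=C(s,d)$,
$$\sum_{y'\in Y,\ |y'-y|\ge R}|y-y'|^{-s}\le CR^{d-s}\qquad(y\in Y,\ R\ge1).\tag{2}$$

Choose $k\ge1$ with $Ck^{d-s}\le1/2$. By averaging, some translate of $k\mathbb Z^d$ meets $F$ in a set $Y$ with $\#Y\ge|F|/k^d$. By (2), $G(Y)\ge\#Y/2$. Hence $c>0$.

We prove Theorem 1 with
$$C_{s,d}=\frac{\alpha}{1+\alpha}\,\big((1+\alpha)c\big)^{-s/d}.\tag{3}$$

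## 4. Reduction to one limit formula

From now on $h=N^{-1/d}$. For a continuous $f:A\to(0,\infty)$ and a finite set $X\subset A$ of any cardinality, put
$$G_N(X,f)=\sum_{x\in X}f(x)-h^sE_N(X),\qquad P_N(f)=\sup_{X\subset A}G_N(X,f).$$

**Proposition 2.** *For every continuous $f:A\to(0,\infty)$,*
$$\lim_{N\to\infty}\frac{P_N(f)}{N}=c\int_A f^{1+\alpha}\,d\nu .$$

**Proof of Theorem 1 from Proposition 2.** Write $m=\nu(A)$ and $e_N=\mathcal E_N/N^{1+s/d}$.

*Distribution of near-maximizers.* Let $a>0$ be a constant, and suppose that finite sets $X_N\subset A$ satisfy
$$G_N(X_N,a)/N\to cma^{1+\alpha}.\tag{4}$$
We claim that for every continuous $g:A\to\mathbb R$,
$$\frac1N\sum_{x\in X_N}g(x)\to(1+\alpha)\,c\,a^\alpha\int g\,d\nu.\tag{5}$$
For small $|\tau|$ the function $a+\tau g$ is positive, and
$$\tau\sum_{x\in X_N}g(x)\le P_N(a+\tau g)-G_N(X_N,a).$$
Therefore
$$\limsup_{N\to\infty}\frac{\tau}{N}\sum_{x\in X_N}g(x)\le c\int\big((a+\tau g)^{1+\alpha}-a^{1+\alpha}\big)\,d\nu.$$
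Dividing by $|\tau|$ and letting $\tau\to0$ from each side proves (5).

*The energy.* Using $N$-point sets in the definition of $P_N(a)$ gives $a-e_N\le P_N(a)/N$. Hence
$$\liminf_{N\to\infty} e_N\ge a-cma^{1+\alpha}\qquad\text{for every }a>0.$$
If $m=0$, this shows that $e_N\to\infty$. Otherwise define $a_*$ by $(1+\alpha)cma_*^\alpha=1$, and put
$$e_*=a_*-cma_*^{1+\alpha}=\alpha cma_*^{1+\alpha}=C_{s,d}\,m^{-s/d}.$$
Then $\liminf e_N\ge e_*$.

Now let $a>a_*$. By Proposition 2 there are sets $X_N$ satisfying (4). By (5) with $g=1$,
$$\#X_N/N\to(1+\alpha)cma^\alpha>1.$$
Consequently
$$\frac{E_N(X_N)}{N^{1+s/d}}=\frac{a\,\#X_N-G_N(X_N,a)}{N}\to\alpha cma^{1+\alpha}.$$
For large $N$ we can delete points of $X_N$ until $N$ remain, and this does not increase the energy. So $\limsup e_N\le\alpha cma^{1+\alpha}$. Letting $a\downarrow a_*$ gives $e_N\to e_*$.

*The limiting distribution.* If $\#\omega_N=N$ and $E_N(\omega_N)/\mathcal E_N\to1$, then
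$$G_N(\omega_N,a_*)/N\to a_*-e_*=cma_*^{1+\alpha}.$$
Thus (4) holds with $a=a_*$, and (5) says that $\frac1N\sum_{x\in\omega_N}g(x)\to\frac1m\int g\,d\nu$. ∎

## 5. Proof of Proposition 2

Fix $f$, and write $G_N(X)=G_N(X,f)$ and $J=\int f^{1+\alpha}d\nu$. Fix a small $\varepsilon\in(0,1/2)$.

In this section, constants implied by $O(\cdot)$ are independent of $\varepsilon$, of $N$ and of the configuration. Terms $o(\cdot)$ refer to $N\to\infty$. These terms, and the meaning of "large $N$", may depend on $\varepsilon$ but not on the configuration.

### 5.1. Almost flat pieces

We use the following standard fact [7, 3.2.29]: *$\mathcal H_d$-almost all of an $(\mathcal H_d,d)$-rectifiable set is covered by countably many $d$-dimensional $C^1$ submanifolds $S_j$ of $\mathbb R^p$.*

It provides finitely many disjoint nonempty compact sets $K_i\subset A$ with $\mathcal H_d(A\setminus\bigcup_iK_i)<\varepsilon$ and the following properties. For each $i$ there are an orthogonal projection $\pi_i$ onto a $d$-dimensional subspace, an open set $U_i\supset K_i$, and numbers $a_i>0$, $u_i\ge0$ such that
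$$|\pi_ix-\pi_iy|\ge(1-\varepsilon)|x-y|\qquad(x,y\in K_i),\tag{6}$$
$$a_i\le f(x)\le a_i+\varepsilon,\qquad u_i\le w(x,y)^{-\alpha}\le u_i+\varepsilon\qquad(x,y\in A\cap U_i).\tag{7}$$

To see this, let $z\in A\cap S_j$ be such that $w$ is continuous at $(z,z)$. For a small enough open ball $U$ about $z$, the projection onto the tangent space $T_zS_j$ satisfies (6) on $S_j\cap U$, and bounds of the form (7) hold on $A\cap U$. Countably many of the Borel sets $A\cap S_j\cap U$ cover almost all of $A$. Make them disjoint, keep finitely many, and shrink these to compact sets by inner regularity. (If $\mathcal H_d(A)=0$, no pieces are needed.)

Identify the range of $\pi_i$ with $\mathbb R^d$ and put $F_i=\pi_iK_i$. By (6),
$$(1-\varepsilon)^d\,\mathcal H_d(K_i)\le|F_i|\le\mathcal H_d(K_i).$$
Since $f$ and $w(x,x)^{-\alpha}$ are bounded, the numbers $a_i,u_i$ are $O(1)$, and
$$\sum_i|F_i|=\mathcal H_d(A)+O(\varepsilon),\qquad \sum_ia_i^{1+\alpha}u_i|F_i|=J+O(\varepsilon).\tag{8}$$

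We compare $G_N$ with $G$ by rescaling. Given $i$ and numbers $a,u>0$, set
$$t=(a^\alpha uN)^{1/d},\qquad T=t\,\pi_i.$$
Then $1/t$ is a fixed multiple of $h$. Whenever $x,y\in A$ and $Tx\ne Ty$,
$$\frac{h^sv_N(x,y)}{|x-y|^s}=\left[u^{s/d}\,v_N(x,y)\,\frac{|\pi_ix-\pi_iy|^s}{|x-y|^s}\right]\frac{a}{|Tx-Ty|^s}.\tag{9}$$

### 5.2. Lower bound for $P_N(f)$

For each $i$ with $u_i>\varepsilon$, use the rescaling with $a=a_i$ and $u=u_i-\varepsilon$. By the definition of $c$, there is a $1$-separated set $Y_i\subset tF_i$ with
$$G(Y_i)\ge c\,t^d|F_i|-1.$$
Separation gives $\#Y_i\le C_\varepsilon N$, with $C_\varepsilon$ independent of $N$. Let $X_i\subset K_i$ be the preimage of $Y_i$ under the bijection $T:K_i\to tF_i$.

On $K_i\times K_i$ we have $u^{s/d}w\le(u/u_i)^{s/d}<1$. So the bracket in (9) is at most $M$ for all pairs in $X_i$. Fix $R\ge1$. If $|Tx-Ty|\le R$, then $|x-y|\le2R/t$ by (6). By (V), the bracket is at most $1$ for all such pairs once $N$ is large. Applying (2) to the remaining pairs gives
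$$\begin{aligned}G_N(X_i)&\ge a_i\big(G(Y_i)-MCR^{d-s}\,\#Y_i\big)\\&\ge c\,a_i^{1+\alpha}(u_i-\varepsilon)|F_i|\,N-a_i-a_iMCC_\varepsilon R^{d-s}N.\end{aligned}$$

The sets $K_i$ are disjoint and compact. By (W) and (V), the kernel $v_N(x,y)|x-y|^{-s}$ is therefore bounded, uniformly in $N$, for $x$ and $y$ in different pieces. Such pairs lower $G_N(\bigcup_i X_i)$ by at most a constant times $h^sN^2$, which is $o(N)$ since $s>d$.

Letting $N\to\infty$ and then $R\to\infty$, and using (8), we obtain
$$\liminf_{N\to\infty}\frac{P_N(f)}N\ge c\sum_{i:\,u_i>\varepsilon}a_i^{1+\alpha}(u_i-\varepsilon)|F_i|\ge cJ-O(\varepsilon).\tag{10}$$

### 5.3. Upper bound for $P_N(f)$

**Deleting close points.** Fix $\delta\in(0,1]$, independent of $\varepsilon$, with $\frac12b\,\delta^{-s}\ge\max f$. For large $N$, (W) and (V) give $v_N(x,y)\ge b/2$ whenever $0<|x-y|\le h$. A pair at distance less than $\delta h$ then contributes at least $\max f$ to $h^sE_N$, so deleting one of its points does not decrease $G_N$. It therefore suffices to bound $G_N(X)$ for $\delta h$-separated sets $X\subset A$.

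Put
$$\eta=\varepsilon^{1/(d+1)},\qquad r=\eta h,\qquad \theta=1-\varepsilon-8\eta/\delta.$$
Take $\varepsilon$ so small that $\theta\ge1/2$. Then $2r\le\delta h$. For large $N$, the sets $K_i(2r)$ are disjoint and $K_i(2r)\subset U_i$. Let $X_i=X\cap K_i(2r)$, and let $X'$ be the rest of $X$. Since $v_N\ge0$,
$$G_N(X)\le(\max f)\,\#X'+\sum_iG_N(X_i).\tag{11}$$

**Points far from the pieces.** The open balls of radius $r$ about the points of $X'$ are disjoint and lie in $A(r)\setminus\bigcup_iK_i(r)$. Each fiber of $\pi_i$ over $F_i$ meets $K_i(r)$ in a set containing a $(p-d)$-dimensional ball of radius $r$. By Fubini's theorem, $\mathcal L_p(K_i(r))\ge\beta_{p-d}r^{p-d}|F_i|$. So (A) gives
$$\beta_pr^p\,\#X'\le\beta_{p-d}\,r^{p-d}\Big(\mathcal H_d(A)-\sum_i|F_i|+o(1)\Big).$$
By (8), for large $N$,
$$\#X'=O(\varepsilon r^{-d})=O(\eta N).\tag{12}$$

**Points near a piece.** Each point of $X_i$ is within $2r$ of $K_i$. By (6) and separation, distinct $x,y\in X_i$ satisfy
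$$|\pi_ix-\pi_iy|\ge(1-\varepsilon)|x-y|-8r\ge\theta|x-y|.\tag{13}$$
Use the rescaling with $a=a_i+\varepsilon$ and $u=\theta^{-d}(u_i+2\varepsilon)$. By (13), $T$ is injective on $X_i$.

By the definition of $c$, there is a compact set $Q\subset\mathbb R^d$, independent of $N$, with $|Q|>0$ and $P(Q)\le(c+\varepsilon)|Q|$. This is our window. For $z\in\mathbb R^d$, let
$$Z_z=\{x\in X_i:\ Tx\in Q+z\}.$$
A given point of $X_i$ lies in $Z_z$ for a set of $z$ of measure exactly $|Q|$. A given pair lies in $Z_z$ for a set of $z$ of measure at most $|Q|$. Since $v_N\ge0$, it follows that
$$|Q|\,G_N(X_i)\le\int_{\mathbb R^d}G_N(Z_z)\,dz.\tag{14}$$

By (13), $Z_z$ has diameter at most $\operatorname{diam}(Q)/(\theta t)$, a fixed multiple of $h$. Hence (V) and (7) show that, for large $N$, we have $v_N\ge(u_i+2\varepsilon)^{-s/d}$ on all pairs in every $Z_z$. By (13) and the choice of $u$, the bracket in (9) is at least $1$ for these pairs. As $f\le a$ on $Z_z$ and $G$ is translation invariant,
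$$G_N(Z_z)\le a\,G(TZ_z)\le a\,P(Q)\le a(c+\varepsilon)|Q|.\tag{15}$$

Finally, $Z_z$ is empty unless $z/t\in F_i(2r)-t^{-1}Q$. This set lies in a neighborhood of the compact set $F_i$ whose radius tends to $0$ as $N\to\infty$. So the integrand in (14) vanishes outside a set of measure at most $t^d(|F_i|+o(1))$. Since $t^d=a^\alpha uN$, (14) and (15) give
$$G_N(X_i)\le(c+\varepsilon)\,a^{1+\alpha}u\,\big(|F_i|+o(1)\big)N.$$

Insert this bound and (12) into (11), and use (8):
$$\begin{aligned}\limsup_{N\to\infty}\frac{P_N(f)}N&\le(c+\varepsilon)\,\theta^{-d}\sum_i(a_i+\varepsilon)^{1+\alpha}(u_i+2\varepsilon)|F_i|+O(\eta)\\&=cJ+O(\eta).\end{aligned}$$
Letting $\varepsilon\to0$ here and in (10) proves Proposition 2, and with it Theorem 1. ∎

## Appendix. Separation and covering

This appendix is not used above and is not new. For completeness, we derive the companion results [3, Theorems 2.4 and 2.5] by the exchange argument of [13] and [12].

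**Proposition 3.** *Let $A\subset\mathbb R^p$ be compact with $\mathcal H_d(A)>0$. Suppose that $0\le v_N\le M_0$, and that for large $N$ we have $v_N\ge b_0$ on $\{0<|x-y|\le R_0h\}$, where $M_0,b_0,R_0$ are positive constants. Let $\omega_N$ minimize $E_N$ among $N$-point subsets of $A$.*

1. *There is $\gamma>0$ such that $\omega_N$ is $\gamma h$-separated for large $N$.*
2. *Suppose also that* (A), (W) *and* (V) *hold. Suppose that $A$ lies in a compact set $\tilde A$ carrying a finite measure $\sigma$ with $\sigma(B(x,\rho))\asymp\rho^d$ for $x\in\tilde A$ and $0<\rho<\operatorname{diam}\tilde A$. Then $\max_{y\in A}\operatorname{dist}(y,\omega_N)=O(h)$.*

**Proof.** Replace $v_N$ by its symmetrization, which changes neither $E_N$ nor the constants $M_0,b_0,R_0$. Moving a point $x\in\omega_N$ to $y\in A\setminus\omega_N$ cannot lower the energy, so
$$U(x):=\sum_{z\in\omega_N\setminus\{x\}}\frac{v_N(x,z)}{|x-z|^s}\le M_0\sum_{z\in\omega_N}|y-z|^{-s}.\tag{16}$$

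(1) By Frostman's lemma [8, Theorem 8.8], $A$ carries a probability measure $\mu$ with $\mu(B(z,\rho))\le C_1\rho^d$ for all $z$ and $\rho$. With $\kappa=(2C_1)^{-1/d}$, the set
$$D=\{y\in A:\operatorname{dist}(y,\omega_N)\ge\kappa h\}$$
has $\mu(D)\ge1/2$. Averaging (16) over $y\in D$ and summing over dyadic shells gives $U(x)=O(Nh^{d-s})=O(h^{-s})$ for all $x\in\omega_N$. So any two points of $\omega_N$ at distance $\rho\in(0,R_0h]$ satisfy $b_0\rho^{-s}=O(h^{-s})$. This proves (1).

(2) Let $y\in A$ be at distance $\rho\ge h$ from $\omega_N$. By (1), the balls of radius $\gamma h/2$ about the points of $\omega_N$ are disjoint. Comparing $\sigma$-measures gives $\#(\omega_N\cap B(y,R))=O(NR^d)$ for all $R\ge h$. By dyadic shells, the right side of (16) is $O(N\rho^{d-s})$.

On the other hand, some $x\in\omega_N$ has $U(x)\ge\mathcal E_N/N$. By Theorem 1, for large $N$ this is at least a positive constant times $N^{s/d}=Nh^{d-s}$. Hence $\rho=O(h)$. ∎

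## References

1. R. Berman, S. Boucksom, D. Witt Nyström, Fekete points and convergence towards equilibrium measures on complex manifolds, *Acta Math.* 207 (2011), 1–27.
2. S. V. Borodachov, D. P. Hardin, E. B. Saff, Asymptotics for discrete weighted minimal Riesz energy problems on rectifiable sets, *Trans. Amer. Math. Soc.* 360 (2008), 1559–1580.
3. S. V. Borodachov, D. P. Hardin, E. B. Saff, Low complexity methods for discretizing manifolds via Riesz energy minimization, *Found. Comput. Math.* 14 (2014), 1173–1208; arXiv:1305.6337. Numbering follows the arXiv version.
4. S. V. Borodachov, D. P. Hardin, E. B. Saff, *Discrete Energy on Rectifiable Sets*, Springer, 2019.
5. H. Cohn, A. Salmon, Sphere packing bounds via rescaling, arXiv:2108.10936.
6. T. Downarowicz, B. Frej, P.-P. Romagnoli, Shearer's inequality and infimum rule for Shannon entropy and topological entropy, arXiv:1502.07459.
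7. H. Federer, *Geometric Measure Theory*, Springer, 1969.
8. P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.
9. D. P. Hardin, E. B. Saff, Minimal Riesz energy point configurations for rectifiable $d$-dimensional manifolds, *Adv. Math.* 193 (2005), 174–204.
10. D. P. Hardin, E. B. Saff, O. Vlasiuk, Asymptotic properties of short-range interaction functionals, arXiv:2010.11937.
11. D. P. Hardin, E. B. Saff, O. Vlasiuk, Asymptotics of $k$-nearest neighbor Riesz energies, arXiv:2201.00474.
12. D. P. Hardin, E. B. Saff, J. T. Whitehouse, Quasi-uniformity of minimal weighted energy points on compact metric spaces, *J. Complexity* 28 (2012), 177–191.
13. A. B. J. Kuijlaars, E. B. Saff, Asymptotics for minimal discrete energy on the sphere, *Trans. Amer. Math. Soc.* 350 (1998), 523–538.
14. M. Lewin, Coulomb and Riesz gases: the known and the unknown, *J. Math. Phys.* 63 (2022), 061101; arXiv:2202.09240.
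15. D. Ruelle, *Statistical Mechanics: Rigorous Results*, Benjamin, 1969.
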